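\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{subsec}[theorem]{}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newenvironment{mysubsection}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\uA}{\underline A}
\newcommand{\uZ}{\underline{\mathbb Z}}
\newcommand{\uR}{\underline R}
\newcommand{\uM}{\underline M}
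\newcommand{\upi}{\underline\pi}
\newcommand{\bR}{\overline R}
\newcommand{\bM}{\overline M}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\VV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\Hev}{H^{\mathrm{ev}}}
\newcommand{\Spech}{\operatorname{Spec}^h}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Fun}{Fun}

\title{Equivariant cohomology for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
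In this paper, we study ordinary equivariant cohomology for an arbitrary compact Lie group $G$, with coefficients in an arbitrary commutative Green functor $\uR$. We prove that every $H\uR$-module, with no finiteness or boundedness condition, is built from modules over the Borel cohomology theories of the Weyl groups. Suppose that the Brauer quotients of $\uR$ are Noetherian, as they are for the Burnside ring and for constant integer coefficients. We then show that the localizing tensor ideals of $H\uR$-modules correspond to the sets of relevant primes in the positive cone of the $RO(G)$-graded coefficient ring. We list these primes for all $G$ and $\uR$. For a torus, we compute the positive cone by generators and relations for all coefficients.
\end{abstract}
\maketitle

\section{Introduction}

The prime ideals of a cohomology ring are often accessible when the ring itself is not. Quillen \cite{Qui71} described those of $H^*(BG;\F_p)$, for every compact Lie group $G$, using elementary Abelian subgroups. It emerged later that these primes control a whole category. For finite $G$, Benson, Iyengar and Krause \cite{BIK11} showed that sets of primes classify the localizing tensor ideals of representations, as Neeman \cite{Nee92} had shown for complexes over a Noetherian ring. Group cohomology is a Borel theory. Its counterpart in genuine equivariant homotopy theory is ordinary cohomology, represented by the Eilenberg-MacLane spectrum $H\uR$ of a Green functor. The main examples are the constant functor $\uZ$, whose $RO(G)$-graded homotopy enters the slice computations of \cite{HHR16}, and the Burnside ring functor $\uA$, which acts on every ordinary theory.

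The rings $\pi_\bigstar^GH\uR$ are known for few groups. For cyclic groups we refer to \cite{BD24,DH26,Zha26}, and for elementary Abelian $2$-groups to \cite{HK17,HS,Key25}. Basu and Dey \cite{BD24} single out the \emph{positive cone}, which consists of the gradings $i-V$ with $V$ an actual representation. They prove that it is generated by Euler classes and orientation classes for $\uZ$ and all cyclic groups, and for $\uA$ and certain cyclic groups. We ask what the positive cone looks like for a general group and general coefficients, and how much of the cohomology theory it determines. Our main result, Theorem D, says that under a Noetherian hypothesis it decides exactly which $H\uR$-modules can be built from which others.

\begin{mysubsection}{Computations over the positive cone}
Let $G$ be a compact Lie group and $\uR$ a commutative Green functor. We work with
\[
P(\uR)=\bigoplus_V\ \bigoplus_{i\text{ even}}\pi^G_{i-V}H\uR,\qquad \pi^G_{i-V}H\uR=\pi_i^G(S^V\wedge H\uR),
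\]
where $V$ runs over the isomorphism classes of complex representations with $V^G=0$. We call $V$ the \emph{twist}. Complex representations have connected automorphism groups, so $P(\uR)$ is a well defined commutative ring. The square of a class in any degree $i-V$, with $V$ real, has a degree of this form.

The inclusion $S^0\to S^V$ defines the Euler class $a_V$. For a torus $T$, we show that restriction to $\ker V$ identifies $\pi^T_{|V|-V}H\uR$ with $\uR(\ker V)$. We write $u_V(r)$ for the orientation class corresponding to $r$. The principle of Basu and Dey then holds in every rank and for all coefficients (see Theorem \ref{torus}).

\begin{thma}
For a torus $T$, the groups $\pi^T_{i-V}H\uR$ vanish for odd $i$. The ring $P(\uR)$ is generated by the classes $a_\lambda$, for non-trivial characters $\lambda$, and the classes $u_V(r)$. The following is a complete list of relations.
\begin{enumerate}
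\item The map $u_V$ is additive, $u_0(1)=1$, and $u_V(r)u_{V'}(r')=u_{V\oplus V'}(\res r\cdot\res r')$.
\item If $V=\lambda_1\oplus\cdots\oplus\lambda_n$, $\prod_i\lambda_i^{c_i}=1$ and $r\in\uR(\ker V)$, then
\[
\sum_{c_i\ne0}\frac{c_i}{[\ker(V-\lambda_i):\ker V]}\ a_{\lambda_i}\,u_{V-\lambda_i}\big(\tr_{\ker V}^{\ker(V-\lambda_i)}r\big)=0 .
\]
\end{enumerate}
\end{thma}

For two characters, (2) has the form of the au-relation of \cite{BD24}. For $\uZ$, it is the analogue of the relations of \cite{HK17,HS} for elementary Abelian $2$-groups.
\end{mysubsection}

\begin{mysubsection}{Reduction to the Weyl groups}
For a general group, the positive cone involves the cohomology of the Weyl groups $WK=N_GK/K$, and we do not attempt a presentation. Instead, we compare the two theories. The \emph{Brauer quotient} $\bR(K)$ is $\uR(K)$ modulo the transfers from proper subgroups. There is an $H\uR$-algebra $\beta_K\bR(K)$ which represents
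\[
X\longmapsto H^*\big((X^K)_{hWK};\bR(K)\big).
\]
A \emph{localizing ideal} is a class of $H\uR$-modules closed under sums, cofibres, retracts, and smash products with arbitrary modules. We prove (see Theorem \ref{descent})

\begin{thmb}
For every compact Lie group $G$ and every commutative Green functor $\uR$, the localizing ideal generated by the algebras $\beta_K\bR(K)$ contains all $H\uR$-modules.
\end{thmb}

For a finite group and a constant field, this corresponds to the conservativity of modular fixed points proved by Balmer and Gallauer \cite{BG25}. For finite groups one may remove one conjugacy class of subgroups at a time. In positive dimension this process does not terminate, and unbounded modules give no compactness with which to pass to the limit. This is the main difficulty of the paper. We remove all the subgroups of a given dimension at once, using the Jordan-Schur theorem and a finite dimensional telescope of representation spheres. Telescopes play a similar role in Oliver's proof of the Conner conjecture \cite{Oli76}.
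\end{mysubsection}

\begin{mysubsection}{Prime ideals in the positive cone}
A homogeneous prime of $P(\uR)$ is \emph{relevant} if, for each $V$, it omits an element of twist $nV$ for some $n\ge1$. We write $\Proj P(\uR)$ for the set of these primes with the Zariski topology. Taking fixed points gives multiplicative maps
\[
\psi_K:\pi^G_{i-V}H\uR\longrightarrow H^{|V^K|-i}(BWK;\bR(K)).
\]
For a homogeneous prime $\fp$ of $\Hev(BWK;\bR(K))$, let $\rho(K,\fp)$ be spanned by the homogeneous $f$ with $\psi_K(f)\in\fp$. We prove (see Theorem \ref{proj})

\begin{thmc}
For all $G$ and $\uR$, the map
\[
\rho:\coprod_{(K)}\Spech\Hev(BWK;\bR(K))\longrightarrow\Proj P(\uR)
\]
is a bijection, where $(K)$ runs over the conjugacy classes of closed subgroups. The space $\Proj P(\uR)$ is homeomorphic to the Balmer spectrum of the compact $H\uR$-modules.
\end{thmc}

For finite groups and constant coefficients, this is due to Balmer and Gallauer \cite{BG25}, Miller \cite{Mil25}, and G\'omez and Miller; see \cite{GM26} and the references there. The Borel case for finite groups is Lau's theorem \cite{Lau23}. We use several ideas from these papers, and point them out as they occur. In our setting the ring $P(\uR)$ is usually not Noetherian, and the rings $\uR(K)$ need not be integral over $\uR(G)$.
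\end{mysubsection}

\begin{mysubsection}{Modules over ordinary cohomology}
Theorems B and C lead to our main result (see Theorem \ref{main}).

\begin{thmd}
Let $G$ be a compact Lie group, and suppose that all the rings $\bR(K)$ are Noetherian. There is an $H\uR$-module $e_x$ for each $x\in\Proj P(\uR)$, such that $\LL\mapsto\{x\mid e_x\in\LL\}$ is a bijection
\[
\{\text{localizing ideals of $H\uR$-modules}\}\xrightarrow{\ \cong\ }\{\text{subsets of }\Proj P(\uR)\}.
\]
In particular, this holds for $\uR=\uA$ and for $\uR=\uZ$.
\end{thmd}

The Noetherian hypothesis cannot simply be dropped, even for the trivial group \cite{Nee00}. The case of a finite group and a constant field is in \cite{BG25}. There are related classifications for rational $G$-spectra \cite{Gre19} and for Kaledin's derived Mackey functors \cite{PSW22,BHS23}. It is explained in \cite{PSW22} why the method used there fails for $H\uA$. The theory of stratification in \cite{BHS23} requires a weakly Noetherian spectrum, and this fails for $H\uA$ already when $G$ is the circle (Example \ref{circle}). We therefore construct the modules $e_x$ directly, in the spirit of \cite{BHSZ}.
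\end{mysubsection}

\begin{notation}
The following conventions hold throughout.
\begin{itemize}
\item Subgroups are closed, and $H_0$ is the identity component of $H$. Representations are complex unless stated otherwise, and $|V|$ is the real dimension.
\item Mackey functors are the objects in the heart of the standard $t$-structure on genuine $G$-spectra, and Green functors are the commutative monoids there. We write $\uM(H)$ for $\uM(G/H)$.
\item $\DD(\uR)$ is the $\infty$-category of $H\uR$-modules, and $\otimes$ is its smash product. The modules $G/H_+\wedge H\uR$ are compact dualizable generators, as are their duals.
\item $\Spc(\uR)$ is the Balmer spectrum \cite{Bal05} of the compact objects. The supports $\supp Y$ of these objects form a basis of closed sets.
\item For $f\in\pi^G_{i-V}H\uR$, we write $C(f)$ for the cofibre of $\Sigma^iH\uR\to S^V\wedge H\uR$, and $\VV(f)=\supp C(f)$. The telescope of $f$ on a module $X$ is $X[f^{-1}]$.
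\item $\Hev$ is cohomology in even degrees, and $\Spech$ is the set of homogeneous primes.
\end{itemize}
\end{notation}

\begin{mysubsection}{Organization}
In \S\ref{sectorus}, we compute the positive cone for a torus. We construct orientation classes for a general group in \S\ref{secclass}, and use them in \S\ref{secdescent} to prove Theorem B. In \S\ref{secweyl}, we pass from the Weyl groups to their Abelian subgroups. Theorems C and D are proved in \S\ref{secprimes} and \S\ref{secloc}, and the latter ends with computations for the Burnside ring.
\end{mysubsection}

\section{The positive cone for a torus}\label{sectorus}

Let $T$ be a torus, $\uM$ a $T$-Mackey functor, and $V=\lambda_1\oplus\cdots\oplus\lambda_n$ a sum of non-trivial characters. We filter $S^V$ by coordinate subspaces, and compute the resulting complex by deleting and contracting characters. Deletion and contraction were applied to the orbit spaces $S(V)/T$ in \cite{HuS}.

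\begin{defn}
Let $G\le T$. For $I\subseteq\{1,\dots,n\}$, put $V_I=\bigoplus_{i\in I}\lambda_i$, and
\[
K_I=G\cap\ker V_I,\qquad L_I=\Big\{c\in\Z^I\ \Big|\ \prod_i\lambda_i^{c_i}=1\text{ on }G\Big\}.
\]
For $i\in I$, the index $d_{I,i}=[K_{I\setminus i}:K_I]$ is the order of $\lambda_i|_G$ modulo the other characters in $I$. If it is finite, the $i^{th}$ coordinate maps $L_I$ onto $d_{I,i}\Z$ with kernel $L_{I\setminus i}$. If not, this coordinate is zero. Let $\iota_i$ be contraction with the $i^{th}$ coordinate. Define a chain complex by
\[
C_G(V)_k=\bigoplus_I\Lambda^kL_I\otimes\uM(K_I),\qquad
\partial=\sum_{i\in I,\ d_{I,i}<\infty}\frac{\iota_i}{d_{I,i}}\otimes\tr_{K_I}^{K_{I\setminus i}} .
\]
\end{defn}

\begin{lemma}\label{exact}
The homology of $C_T(V)$ is concentrated in degree $0$.
\end{lemma}

\begin{proof}
Localize at a prime $p$. Let $\Lambda_G$ be the group generated by the characters $\lambda_i|_G$. We prove the statement for $C_G(V)$ whenever $\Lambda_G$ has no $p$-torsion, by induction on $n$.

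Suppose that $\Lambda_G$ is infinite. Then some $\lambda_i$ is not a $p^{th}$ power in $\Lambda_G$. It has infinite order, and $\Lambda_G/\langle\lambda_i\rangle$ has no $p$-torsion. Separating the subsets $I$ according to whether they contain $i$ gives an exact sequence
\[
0\to C_G(V-\lambda_i)\to C_G(V)\to C_{G\cap\ker\lambda_i}(V-\lambda_i)\to0 ,
\]
which preserves the degree $k$. The induction hypothesis applies to both ends.

Suppose that $\Lambda_G$ is finite, and so of order prime to $p$. The idempotents in the $p$-local Burnside ring of $G/(G\cap\ker V)$ split the complex. The Weyl groups act trivially, since $T$ is connected. Hence, in the summand indexed by a subgroup $C$, the value at $H$ is zero unless $H\supseteq C$, and the restrictions between the remaining values are isomorphisms, with inverse the transfer divided by the index. Also $(L_I)_{(p)}=\Z_{(p)}^I$. The summand is therefore the tensor product of its value at $C$ with the complexes
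\[
\Z_{(p)}\{\epsilon_i\}\to\Z_{(p)}\{a_i,u_i\},\qquad \epsilon_i\mapsto a_i,
\]
over the $i$ with $C\subseteq\ker\lambda_i$. Each of these is chain homotopy equivalent to $\Z_{(p)}$ in degree $0$.
\end{proof}

\begin{theorem}\label{torus}
The groups $\pi_i^T(S^V\wedge H\uM)$ vanish for odd $i$, and
\[
\pi^T_{2j}(S^V\wedge H\uM)\cong\operatorname{coker}\Big(\bigoplus_{|I|=j+1}L_I\otimes\uM(K_I)\xrightarrow{\ \partial\ }\bigoplus_{|I|=j}\uM(K_I)\Big).
\]
For a Green functor, this gives the presentation in Theorem A.
\end{theorem}

\begin{proof}
Filter $S^V$ by the number of non-zero coordinates. The quotients are wedges of the one point compactifications $\Sigma^{|I|}T^I_+$ of $(\C^\times)^I$, where $T^I=(S^1)^I$. The tangent bundle of $T^I$ is equivariantly trivial, and every point has isotropy $K_I$. The orbit space is a torus with character group $L_I$. Atiyah duality \cite[III.5]{LMS86} gives
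\[
\pi^T_{2|I|-k}(\Sigma^{|I|}T^I_+\wedge H\uM)\cong H^k(T^I/T;\uM(K_I))\cong\Lambda^kL_I\otimes\uM(K_I).
\]
So the $E^1$-page is $C_T(V)$ as a group.

The components of $d^1$ are the Gysin maps of the projections $T^I\to T^{I\setminus i}$. Such a map lowers $k$ by one, and is linear over $H^*(T^{I\setminus i}/T;\Z)=\Lambda^*L_{I\setminus i}$. If $d_{I,i}=\infty$, then $L_I=L_{I\setminus i}$, and so the map is zero. Otherwise, it is determined by its values on $c\otimes m$, where $c\in L_I$ has $c_i=d_{I,i}$. These values lie in $H^0$, and may be computed over one orbit. There the Gysin map is
\[
\uM(K_I)\cong\pi_0^{K_{I\setminus i}}(S(\lambda_i)_+\wedge H\uM)\to\uM(K_{I\setminus i}),
\]
which is the transfer. We orient $(\C^\times)^I$ by its complex structure. Permuting coordinates preserves this orientation, so $d^1=\partial$ up to a sign depending only on $|I|$ and $k$.

By Lemma \ref{exact}, the $E^2$-page lies in even total degrees, with a single filtration in each. This proves the additive statement.

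For $j=n$, it says that restriction identifies the top group with $\uM(\ker V)$, which defines $u_V(m)$. The relations (1) follow by restricting to $\ker(V\oplus V')$. By naturality for $S^{V_I}\subseteq S^V$, an element $m\in\uM(K_I)$ represents $a_{V-V_I}u_{V_I}(m)$. Thus the image of $\partial$ is spanned by the relations (2) multiplied by Euler classes. The ring defined by (1) and (2) is spanned by these same monomials, and so maps isomorphically to $P(\uR)$.
\end{proof}

\begin{exam}
For $\uZ$, the transfer cancels the index. So $P(\uZ)$ is the quotient of $\Z[a_\lambda,u_\lambda\mid\lambda\neq1]$ by the elements $\sum_ic_i\,a_{\lambda_i}\prod_{j\ne i}u_{\lambda_j}$, one for each relation $\prod_i\lambda_i^{c_i}=1$.
\end{exam}

\section{Orientation classes attached to subgroups}\label{secclass}

From now on, $G$ is any compact Lie group. We construct classes in the positive cone which isolate a given subgroup $K$. They are transfers of products of Euler classes and orientation classes, and they take the place of the forerunners of \cite{Mil25,GM26}.

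\begin{mysubsection}{Fixed point functors}\label{fixed}
Write $W=WK$. Geometric fixed points give a symmetric monoidal, colimit preserving functor $\Phi^K$ from $G$-spectra to $\Fun(BW,\mathrm{Sp})$. These functors jointly detect both vanishing and connectivity. For a Mackey functor $\uM$, the group $\pi_0\Phi^KH\uM$ is the Brauer quotient $\bM(K)$ \cite[\S3.3]{Sch18}.

For a commutative ring $B$ with an action of $\pi_0W$, let $\BB(W,B)$ be the category of $HB$-modules in $\Fun(BW,\mathrm{Sp})$. Define
\[
\Psi^K:\DD(\uR)\to\BB(W,\bR(K)),\qquad\Psi^KX=\Phi^KX\wedge_{\Phi^KH\uR}H\bR(K).
\]
For a based $G$-space $Z$, we have $\Psi^K(Z\wedge H\uR)=Z^K\wedge H\bR(K)$. The Thom isomorphism for $V^K$ now gives the map $\psi_K$ of the introduction.

Let $\beta_K$ be the right adjoint of $\Psi^K$. It is lax symmetric monoidal. For a discrete equivariant $\bR(K)$-module $Q$, we have
\begin{equation}\label{beta}
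\pi^H_{-i}\beta_KQ=H^i\big(((G/H)^K)_{hW};Q\big).
\end{equation}
The spaces here have finite type, so $\beta_K$ preserves filtered colimits of discrete modules. For compact $Y$, we have $Y\otimes\beta_KQ\simeq\beta_K(\Psi^KY\otimes Q)$. The underlying $G$-spectrum of $\beta_KQ$ depends only on the $\pi_0W$-module $Q$.
\end{mysubsection}

A $G$-spectrum $Y$ is \emph{$m$-truncated} if $\pi_i^HY=0$ for all $i>m$ and all $H$. We call it truncated if this holds for some $m$. A truncated module is the colimit of its connective covers, and so is built from the modules $H\upi_iY$.

\begin{lemma}\label{trunc}
Let $Y$ be $0$-truncated. Let $Z$ be a based $G$-CW complex whose cells $G/J\times D^i$, other than the base point, satisfy $\dim G/J+i\le m$. Then $Z\wedge Y$ is $m$-truncated.
\end{lemma}

\begin{proof}
It is enough to take $Z=G/J_+$. Then $Z\wedge Y=F(DZ,Y)$. The geometric fixed points of $DZ$ are the duals of the manifolds $(G/J)^H$, so $DZ$ is $(-\dim G/J)$-connective.
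\end{proof}

We say that $K$ is \emph{$V$-closed} if it is the pointwise stabilizer of $V^K$. Every subgroup is an isotropy group in some representation, and so is $V$-closed for some $V$ with $V^G=0$.

\begin{prop}\label{theta}
Let $K$ be $V$-closed, $d=|V^K|$, $j\ge0$ even, and $2n\ge j+\dim G+2$. For $c\in H^j(BWK;\uR(K))$, there is a class $\theta_K(c)\in\pi^G_{nd-j-nV}H\uR$, natural in $\uR$, with the following properties.
\begin{enumerate}
\item $\psi_K\theta_K(c)$ is the image of $c$ in $H^j(BWK;\bR(K))$.
\item $\psi_J\theta_K(c)=0$ unless $J$ is subconjugate to $K$.
\item $\psi_J\theta_K(1)=1$ if $J\le K$ and $V^J=V^K$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $N=N_GK$ and $U=V^K$. Note that $N$ is the setwise stabilizer of $U$. Let $\Sigma\subseteq S^{nU}$ consist of the base point and the points whose isotropy in $N$ is larger than $K$. Put
\[
Z=G_+\wedge_NS^{nU},\qquad Z'=G_+\wedge_N\Sigma .
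\]
A subgroup larger than $K$ fixes a subspace of $U$ of dimension at most $d-2$. So the cells of $Z'$ have dimension at most $\dim G+n(d-2)\le nd-j-2$. The other cells of $Z$ have orbit type $G/K$. By Lemma \ref{trunc}, if $Y$ is $0$-truncated and $\res_KY=0$, then
\begin{equation}\label{gap}
Z\wedge Y\simeq Z'\wedge Y\quad\text{is $(nd-j-2)$-truncated.}
\end{equation}
The same holds for $S^{nU}\wedge Y$ when $Y$ is such an $N$-spectrum. Take $Y$ to be the fibre of $H\uR\to F(EW_+,H\uR)$. We obtain
\[
\pi^N_{nd-j}(S^{nU}\wedge H\uR)\xrightarrow{\ \cong\ }\pi_{nd-j}\big(S^{nU}\wedge H(\uR(K))\big)^{hW}\cong H^j(BW;\uR(K)).
\]
Let $u(c)$ be the orientation class corresponding to $c$. The natural map from $K$-fixed points to geometric fixed points shows that $\psi_Ku(c)$ is the image of $c$.

Let $\fl$ be the real tangent representation of $G/N$ at $eN$, and $\ell:Z\to S^{\fl}\wedge S^{nU}$ the collapse onto a tubular neighbourhood of the fibre over $eN$. By the Wirthm\"uller isomorphism \cite[Theorem 3.2.15]{Sch18}, restriction followed by $\ell$ is an isomorphism
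\[
\pi_*^G(Z\wedge H\uR)\cong\pi^N_*(S^\fl\wedge S^{nU}\wedge H\uR).
\]
Let $\tau(c)$ correspond to $a_\fl u(c)$. Define $\theta_K(c)$ to be its image under the action map $Z\to S^{nV}$.

If $J$ is not subconjugate to $K$, then $Z^J=(Z')^J$ has no homology in degrees $\ge nd-j$. So $\Psi^J\tau(c)=0$, which proves (2).

Suppose that $J\le K$ and $V^J=U$. Then $N_GJ\subseteq N$, and in particular $\fl^J=0$. So $eN$ is isolated in $(G/N)^J$, and there is a $WJ$-equivariant splitting $Z^J=S^{nU}\vee Z''$. A point of $Z\setminus Z'$ over $gN$ has isotropy $gKg^{-1}$. If $J$ fixes it, then $gU\subseteq V^J=U$, and so $g\in N$. Hence $Z''$ is a wedge summand of $(Z')^J$, and the component of $\Psi^J\tau(c)$ on $Z''$ is zero. The map $\ell^J$ is the projection onto $S^{nU}$. It follows that $\psi_J\theta_K(c)=\psi_Ju(c)$. This proves (1). It also proves (3), because $u(1)$ restricts to $1\in\uR(K)$.
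\end{proof}

We write $\theta_K$ for $\theta_K(1)$, for any permitted choice of $V$ and $n$.

\begin{cor}\label{cover}
For each $V$, there are $n\ge1$ and a finite set $\Theta_V\subseteq P(\uR)$ of classes of twist $nV$, natural in $\uR$, such that for every subgroup $J$, some $\theta\in\Theta_V$ has $\psi_J(\theta)=1$.
\end{cor}

\begin{proof}
The $V$-closed subgroups are the isotropy groups in a sum of $|V|$ copies of $V$, so they fall into finitely many conjugacy classes. Take one $\theta_K$ for each class. Apply Proposition \ref{theta}(3) to the pointwise stabilizer of $V^J$.
\end{proof}

\begin{prop}\label{invert}
Let $\uM$ be an $\uR$-module which vanishes on the proper subgroups of $K$. Then $H\uM[\theta_K^{-1}]\simeq\beta_K\uM(K)$. The module $H\uM\otimes C(\theta_K)$ is truncated, and restricts to zero on $K$.
\end{prop}

\begin{proof}
The second statement follows from Lemma \ref{trunc} and $\psi_K(\theta_K)=1$, by taking geometric fixed points.

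We have $\pi_0\Psi^KH\uM=\uM(K)$, which gives a map $H\uM\to\beta_K\uM(K)$. The class $\theta_K$ is invertible on the target. By \eqref{beta}, the fibre $Y$ is $0$-truncated and $\res_KY=0$. Multiplication by $\theta_K^m$ on $Y$ factors through $(\Sigma^{-nd}Z)^{\wedge m}\wedge Y$, which is $(-2m)$-truncated by \eqref{gap}. So every map from a finite $G$-spectrum to $Y$ is killed by a power of $\theta_K$. Hence $Y[\theta_K^{-1}]=0$.
\end{proof}

\section{Reduction to the Weyl groups}\label{secdescent}

In this section we prove Theorem B. For a compact Lie group $H$, write $H^{ss}=[H_0,H_0]$. This is a closed, connected, perfect subgroup. We begin with a version of an argument from tom Dieck's study of the Burnside ring \cite{tD75}, in which we keep track of $H^{ss}$.

\begin{lemma}\label{jordan}
Let $K\le G$ with $K^{ss}\ne G^{ss}$, and let $p$ be a prime. There is a subgroup $L$ with $\dim L<\dim G$ such that the Euler characteristic $\chi((G/L)^K)$ is prime to $p$.
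\end{lemma}

\begin{proof}
Consider the subgroups $L\supseteq K$ such that $L^{ss}=K^{ss}$, and $\chi(X^L)\equiv\chi(X^K)\pmod p$ for every closed smooth $G$-manifold $X$. We check that the closure $L$ of the union of a chain $\{L_i\}$ of these is again one.

The closed submanifolds $X^{L_i}$ decrease, and so are eventually equal to $X^L$. The identity components of the $L_i$ are eventually equal to one subgroup $S$, which is normal in $L$. The group $L/S$ has a dense torsion subgroup. By the Jordan-Schur theorem, a torsion subgroup of a unitary group has an Abelian subgroup of finite index. So $L_0/S$ is Abelian, and $L^{ss}\subseteq S$. As $L^{ss}$ is perfect, $L^{ss}=S^{ss}=K^{ss}$.

By Zorn's lemma, there is a maximal such $L$. If $WL$ had a subgroup of order $p$, its preimage would be a larger one. So $WL$ is finite of order prime to $p$, and $\chi((G/L)^K)\equiv|WL|\pmod p$. Finally, $L^{ss}\ne G^{ss}$ implies $\dim L<\dim G$.
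\end{proof}

\begin{theorem}\label{descent}
The localizing ideal $\LL$ generated by the algebras $\beta_K\bR(K)$, for $K\le G$, is $\DD(\uR)$.
\end{theorem}

\begin{proof}
We use induction on $\dim G$. A module over an algebra in $\LL$ is a retract of its smash product with that algebra, and so lies in $\LL$.

\emph{Step 1: Orbits of positive dimension.} Let $\dim H<\dim G$, and let $r_*$ be the right adjoint of restriction to $H$. It preserves sums. For $K\le H$, it sends the algebra $\beta_K\bR(K)$ of $H$ to an algebra over the one for $G$, by restriction along $N_HK/K\to N_GK/K$. The modules $Y$ such that $r_*(Y\otimes Y')\in\LL$ for all $Y'$ thus form a localizing ideal which contains these algebras. By induction, it contains the unit. So $\LL$ contains $D(G/H_+)\wedge H\uR$. A dualizable object generates the same ideal as its dual, and hence
\begin{equation}\label{small}
G/H_+\wedge X\in\LL\quad\text{for all $X$, if }\dim H<\dim G.
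\end{equation}

We now prove the following by downward induction on $d$. The case $d=0$ and $\uM=\uR$ is the theorem.
\begin{itemize}
\item[$(*_d)$] If an $\uR$-module $\uM$ vanishes on the subgroups of dimension $<d$, then $H\uM\in\LL$.
\end{itemize}
The fibre of $X\to X[\theta_K^{-1}]$ lies in the localizing ideal generated by $X\otimes C(\theta_K)$. So Proposition \ref{invert} shows that, if $\uM$ vanishes on the proper subgroups of $K$, then
\begin{equation}\label{step}
H\uM\otimes C(\theta_K)\in\LL\implies H\uM\in\LL .
\end{equation}

\emph{Step 2: The case $d=\dim G$.} There are finitely many subgroups of this dimension. We induct on the number of those on which $H\uM$ has non-zero restriction. Take $K$ minimal with $\uM(K)\ne0$. This number is smaller for each homotopy Mackey functor of the truncated module $H\uM\otimes C(\theta_K)$. Now apply \eqref{step}.

\emph{Step 3: Reductions for $d<\dim G$.} Assume $(*_{d+1})$. It implies that
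\begin{equation}\label{higher}
X\in\LL\quad\text{if $X$ is truncated and $\Phi^HX=0$ whenever $\dim H\le d$.}
\end{equation}
The kernel and cokernel of $\uM\to\uM\otimes\Q$ are sums of primary torsion modules. So we may assume that $\uM$ is rational, or $p$-primary torsion.

Choose a maximal submodule whose spectrum lies in $\LL$. If the quotient vanishes in dimension $d$, we are done. Otherwise, take a minimal subgroup $K$ of dimension $d$ at which the quotient is non-zero. The sub-Mackey functor generated by the value at $K$ is an $\uR$-submodule, by Frobenius reciprocity. If its spectrum lies in $\LL$, we contradict maximality.

We may therefore assume that $\dim K=d$, that $\uM$ is generated by $\uM(K)$, and that $\uM$ vanishes on the proper subgroups of $K$. Then $\uM$ is a quotient of a sum of copies of $\upi_0(G/K_+)$, so $\bM(H)=0$ unless $H$ is conjugate to $K$. By considering minimal subgroups with non-zero value, we see that $\res_HH\uM=0$ unless $H$ contains a conjugate of $K$.

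\emph{Step 4: The rational case.} Let $\dim H=d$. The restriction of $\uM$ to $H$ vanishes on the subgroups which do not contain $H_0$. Consider the idempotent in the rational Burnside ring of $\pi_0H$ whose only non-zero mark is at the whole group. It splits $\Phi^HH\uM$ off the $H$-fixed points of $H\uM$. So $\Phi^HH\uM$ is concentrated in degree $0$, and vanishes unless $H$ is conjugate to $K$. By \eqref{higher}, $H\uM\otimes C(\theta_K)\in\LL$, and we apply \eqref{step}.

\emph{Step 5: The torsion case with $K^{ss}\ne G^{ss}$.} Take $L$ from Lemma \ref{jordan}. The composite of the transfer and the projection, $S^0\to G/L_+\to S^0$, has degree $m=\chi((G/L)^K)$ on $K$-fixed points \cite[V.1]{LMS86}. It acts as $m$ on $\uM(K)=\bM(K)$, and therefore on all of $\uM$. As $m$ is prime to $p$, the module $H\uM$ is a retract of $G/L_+\wedge H\uM$. Apply \eqref{small}.

\emph{Step 6: The torsion case with $K^{ss}=G^{ss}$.} Now $G_0/K_0$ is a non-trivial torus. Choose a non-trivial character $\lambda$ of $G_0$ which is trivial on $K_0$. Consider the induced representations
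\[
V_n=\{f:G\to\C\mid f(tg)=\lambda(t)^{n!}f(g)\text{ for }t\in G_0\}.
\]
The pointwise power $f\mapsto f^{n+1}$ defines a $G$-map $S^{V_n}\to S^{V_{n+1}}$ under $S^0$. Let $Z$ be the telescope of these maps. Since $V_n^{G_0}=0$, the fibre of $H\uM\to Z\wedge H\uM$ lies in $\LL$ by \eqref{small}. All the $V_n$ have the same dimension, so $Z\wedge H\uM$ is truncated by Lemma \ref{trunc}.

Suppose that $\dim H\le d$ and $\Phi^HH\uM\ne0$. After a conjugation, $H_0=K_0$. The space $V_n^H$ has one complex coordinate for each double coset $G_0gH$ such that $\lambda^{n!}$ is trivial on $G_0\cap gHg^{-1}$. For large $n$, this set of double cosets is constant. It contains $G_0H$, because $\lambda$ has finite order on $G_0\cap H$. The maps in the telescope $Z^H$ then have degree $(n+1)^c$ for a fixed $c\ge1$, so $Z^H$ is a rational sphere. As $\Phi^HH\uM$ is rationally trivial, $\Phi^H(Z\wedge H\uM)=0$. By \eqref{higher}, $Z\wedge H\uM\in\LL$, and hence $H\uM\in\LL$.
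\end{proof}

\begin{cor}\label{koszul}
For each $V$, we have $\bigotimes_{\theta\in\Theta_V}C(\theta)=0$.
\end{cor}

\begin{proof}
Call this compact module $Y$. By Corollary \ref{cover}, $Y\otimes\beta_J\bR(J)\simeq\beta_J\Psi^JY=0$ for all $J$. Apply Theorem \ref{descent}.
\end{proof}

\section{The Borel cohomology of the Weyl groups}\label{secweyl}

We now pass from the Brauer quotients to their residue fields, and from the Weyl groups to Abelian subgroups. For finite groups, this is the route taken in \cite{Lau23}. The first lemma is a form of power surjectivity; compare \cite{FvdK10,Lau23}.

\begin{lemma}\label{power}
Let $W$ be a compact Lie group, $B$ a commutative ring with an action of $\pi_0W$, and $J$ an invariant ideal. Every homogeneous $x\in\Hev(BW;B/J)$ has a power which lifts to $\Hev(BW;B)$.
\end{lemma}

\begin{proof}
Cohomology commutes with filtered colimits, so we may assume that $B$ is finitely generated. Then $C=B^W$ is Noetherian, and $B$ is finite over $C$. Let $\partial$ be the connecting map, with values in $N=H^*(BW;J)$.

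Exact sequences of $\pi_0W$-modules split rationally, so $m\,\partial x=0$ for some $m\geq1$. If $J^2=0$, then $\partial$ is a derivation, and $\partial(x^m)=0$. In general, it follows that for each $n$ some power of $x$ lifts to $B/J^n$.

Put $\fa=J\cap C$. An element $b\in J$ is a root of $\prod_{w\in\pi_0W}(t-wb)$, so a power of $J$ lies in $\fa B$. Let $N_l\subseteq N$ be the image of $H^*(BW;\fa^lB)$, for $l\ge1$. We conclude that for each $l$ there is an $m$ with $\partial(x^m)\in N_l$.

Embed $W$ in $U(r)$. If $Q$ is a finite module over a Noetherian ring $k$, with a $k$-linear action of $\pi_0W$, then $H^*(BW;Q)$ is finite over $k\otimes H^*(BU(r))$. This follows from the Serre spectral sequence of $U(r)/W\to BW\to BU(r)$. Apply this to $\bigoplus_{l\geq1}\fa^lB$ over the Rees ring $\bigoplus_{l\geq0}\fa^l$. We find $l_0$ with $N_l\subseteq\fa^{l-l_0}N$ for $l\ge l_0$. Also, $N$ is finite over $C\otimes H^*(BU(r))$. By the Artin-Rees lemma, for large $l$ no non-zero element of $N_l$ is killed by $\fa$. But $\fa$ kills the image of $\partial$, so $\partial(x^m)=0$ for some $m$.
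\end{proof}

Fix $K$, and put $W=WK$ and $B=\bR(K)$. For a prime $\fb\subset B$, let $Q_\fb$ be the product of the residue fields over the orbit of $\fb$. It is obtained from $B/\bigcap_ww\fb$ by inverting the non-zero invariants. By Lemma \ref{power}, we may regard
\begin{equation}\label{fibre}
\Spech\Hev(BW;Q_\fb)\subseteq\Spech\Hev(BW;B).
\end{equation}
Different orbits give disjoint subsets, as they lie over different primes of $B^W$.

\begin{lemma}\label{residue}
Let $\LL\subseteq\DD(\uR)$ be a localizing ideal. Suppose that there is an invariant ideal $J\subset B$ which is maximal subject to $\beta_K(B/J)\notin\LL$. Then $\beta_KQ_\fb\notin\LL$ for some $\fb$.
\end{lemma}

\begin{proof}
Put $B'=B/J$. If an equivariant $B'$-module $Q$ is killed by a non-zero invariant ideal $J'$, then $\beta_KQ$ is a module over $\beta_K(B'/J')$, and so lies in $\LL$. It follows that a product of two non-zero invariant ideals of $B'$ is non-zero. Thus $B'$ is reduced, and its non-zero invariants are not zero divisors. Inverting them gives a reduced ring whose invariants form a field. Its primes form one orbit, so it is some $Q_\fb$. The quotient $Q_\fb/B'$ is the filtered union of the modules $f^{-1}B'/B'$, for non-zero invariants $f$. So $\beta_K(Q_\fb/B')\in\LL$, and the lemma follows.
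\end{proof}

\begin{mysubsection}{Abelian subgroups}\label{abelian}
Let $\kappa$ be the residue field of $\fb$, let $\Delta\le W$ be the stabilizer of $\fb$, and let $I$ be the kernel of the action of $\Delta$ on $\kappa$. If $\kappa$ has characteristic $p$, let $\EE$ be the set of elementary Abelian $p$-subgroups of $I$. In characteristic $0$, let $\EE$ be the set of maximal tori of $I$.

For $E\in\EE$, let $\cS_E$ be the Ind-completion of the category of dualizable objects in $\BB(E,\kappa)$. It is generated by its unit. It is equivalent to $K(\operatorname{Inj}\kappa E)$ in characteristic $p$, and to the derived category of the graded polynomial ring $H^*(BE;\kappa)$ in characteristic $0$. We use the following results.
\begin{enumerate}
\item[(a)] The Balmer spectrum of the compact objects of $\cS_E$ is $\Spech\Hev(BE;\kappa)$. A prime $\fr$ lies in the support of the cofibre of a class $f$ if and only if $f\in\fr$ \cite{BCR97,CI15}.
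\item[(b)] For each $\fr$, consider the objects on which the homogeneous classes in $\fr$ act locally nilpotently, and the others invertibly. They form a minimal non-zero localizing subcategory. These subcategories together generate $\cS_E$ \cite{BIK11}. We fix a non-zero object $g_\fr$ in each.
\item[(c)] The set $\Spech\Hev(BI;\kappa)$ is the colimit of the sets $\Spech\Hev(BE;\kappa)$, for $E\in\EE$, along inclusions and conjugations in $I$. In characteristic $p$, this is Quillen's theorem \cite{Qui71}. In characteristic $0$, it follows from $H^*(BI;\kappa)=H^*(BE;\kappa)^{N_IE}$.
\end{enumerate}
On compact modules, define $F_E^*Y=\res_E\Psi^KY\otimes_B\kappa$. This extends to a symmetric monoidal, colimit preserving functor $F_E^*:\DD(\uR)\to\cS_E$. Its right adjoint $F_{E*}$ preserves sums and satisfies the projection formula. It is conservative, as the unit generates $\cS_E$. The functors $F^*_E$ are compatible with inclusions in $\EE$, and with conjugation by $\Delta$, which acts also on $\kappa$.
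\end{mysubsection}

\begin{lemma}\label{quillen}
\begin{enumerate}
\item The module $\beta_KQ_\fb$ lies in the thick subcategory generated by the modules $F_{E*}\kappa$, for $E\in\EE$.
\item Every homogeneous prime of $\Hev(BW;Q_\fb)$ is the image of a pair $(E,\fr)$. Two pairs with the same image are connected by inclusions and conjugations in $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We first show that $\kappa\in\BB(I,\kappa)$ lies in the thick subcategory generated by the cochains $C^*(I/E;\kappa)$. In characteristic $0$, it is a retract of $C^*(I/E;\kappa)$, since $\chi(I/E)\ne0$. In characteristic $p$, embed $I$ in $U(r)$, and let $X=U(r)/(\mu_p)^r$. The cohomology of $B(\mu_p)^r$ surjects onto that of $X$ \cite[\S6]{Qui71}. By the Leray-Hirsch theorem, $\kappa$ is a retract of the local system $C^*(X;\kappa)$. Moreover, $X$ is a finite $I$-CW complex with isotropy in $\EE$.

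Now apply the right adjoint of $\DD(\uR)\to\BB(W,B)\to\BB(I,\kappa)$. It sends $C^*(I/E;\kappa)$ to $F_{E*}\kappa$, as the two represent the same functor on compact modules. It sends $\kappa$ to $\beta_K$ of the module coinduced from $I$ to $W$. By Galois descent, this module is a sum of $[\Delta:I]$ copies of $Q_\fb$.

(2) Shapiro's lemma and Galois descent give $H^*(BW;Q_\fb)\cong H^*(BI;\kappa)^{\Delta/I}$. The homogeneous primes of the invariants are the orbits of homogeneous primes. Apply (c).
\end{proof}

\section{The prime ideals of the positive cone}\label{secprimes}

In this section we prove Theorem C. Let
\[
\Pi=\coprod_{(K)}\Spech\Hev(BWK;\bR(K)),
\]
and let $\Pi'\subseteq\Pi$ be the union of the subsets \eqref{fibre}. By Corollary \ref{cover}, the primes $\rho(K,\fp)$ are relevant.

\begin{lemma}\label{inj}
The map $\rho:\Pi\to\Proj P(\uR)$ is injective.
\end{lemma}

\begin{proof}
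Suppose that $\rho(K,\fp)=\rho(J,\fp')$. This prime omits both $\theta_K$ and $\theta_J$. By Proposition \ref{theta}(2), $J$ and $K$ are subconjugate to each other, so we may take $J=K$. By Lemma \ref{power} and Proposition \ref{theta}(1), every homogeneous element of $\Hev(BWK;\bR(K))$ has a power of the form $\psi_K\theta_K(c)$. So $\fp=\fp'$.
\end{proof}

Given $(K,\fp)\in\Pi'$, choose a pair $(E,\fr)$ over $\fp$. By (a), pulling back $\fr$ along $F_E^*$ gives a point $x\in\Spc(\uR)$. It does not depend on the choice, by Lemma \ref{quillen}(2). For homogeneous $f$, we have
\begin{equation}\label{zeros}
x\in\VV(f)\iff f\in\rho(K,\fp).
\end{equation}

\begin{prop}\label{points}
This map $\Pi'\to\Spc(\uR)$ is a bijection.
\end{prop}

\begin{proof}
Injectivity follows from \eqref{zeros} and Lemma \ref{inj}. For surjectivity, we use an idea from \cite{BCHS24}. Let $\mathcal P$ be a prime ideal of compact modules. Let $A$ be the smash product of the finite localization of $H\uR$ which kills $\mathcal P$ with all the algebras $Y\otimes DY$, for $Y\notin\mathcal P$. This is a filtered colimit of non-zero algebras. It is non-zero, since the unit is compact.

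Let $\LL=\{X\mid A\otimes X=0\}$. By Theorem \ref{descent}, $\beta_K\bR(K)\notin\LL$ for some $K$. Again by compactness of the unit, the invariant ideals $J$ with $\beta_K(\bR(K)/J)\notin\LL$ are closed under unions of chains. Lemmas \ref{residue} and \ref{quillen}(1) now give $\fb$ and $E$ with $A\otimes F_{E*}\kappa\ne0$. That is, $F_E^*A\ne0$.

It follows that no $F_E^*Y$ with $Y\notin\mathcal P$ lies in the thick ideal generated by $F_E^*\mathcal P$. By \cite[Lemma 2.2]{Bal05}, there is a prime which contains this ideal and omits all such $F_E^*Y$. It pulls back to $\mathcal P$.
\end{proof}

We identify $\Spc(\uR)$ with $\Pi'$. By \eqref{zeros}, $\rho$ is continuous on $\Spc(\uR)$, and natural in $\uR$. The rest of Theorem C will follow from the statement below.
\begin{itemize}
\item[(GU)] If $x\in\Spc(\uR)$, and $\rho(x)\subseteq\fq$ with $\fq\in\Proj P(\uR)$, then $\fq=\rho(y)$ for some $y\in\overline{\{x\}}$.
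\end{itemize}
We say that $\uR$ is \emph{finite over $k$} if $k\to\uR(G)$ is a map from a Noetherian ring which makes each $\uR(H)$ a finite $k$-module. Write
\[
\Gamma_V(Y)=\bigoplus_{m\ge0}\pi^G_*(S^{mV}\wedge Y).
\]
The next proof is the finite generation argument of \cite[Theorem C]{GM26}.

\begin{lemma}\label{fg}
If $\uR$ is finite over $k$ and $Y$ is compact, then $\Gamma_V(Y)$ is a finite module over $k[\Theta_V]$.
\end{lemma}

\begin{proof}
Compact modules are finitely built from the modules $D(G/H_+)\wedge H\uR$. So each summand $\Gamma_V(Y)_m$ is finite over $k$. For $\theta\in\Theta_V$, of twist $nV$, there are exact sequences
\begin{equation}\label{les}
\Gamma_V(Y)_m\xrightarrow{\ \theta\ }\Gamma_V(Y)_{m+n}\longrightarrow\Gamma_V(Y\otimes C(\theta))_m .
\end{equation}
If $\Gamma_V(Y\otimes C(\theta))$ is finite over the Noetherian ring $k[\Theta_V]$, then so is $\Gamma_V(Y)/\theta$. By induction on $m$, lifts of its generators generate $\Gamma_V(Y)$. Start from Corollary \ref{koszul}, and remove the factors $C(\theta)$ one at a time.
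\end{proof}

\begin{lemma}\label{gufinite}
Suppose that $\uR$ is a filtered colimit of Green functors, each finite over a Noetherian ring. Then (GU) holds.
\end{lemma}

\begin{proof}
We adapt the Nakayama argument of \cite[\S2]{Lau23}. Let $Y$ be compact with $x\in\supp Y$, and let $f_1,\dots,f_r\in\fq$ and $s\notin\fq$ be homogeneous. The constructible topology on $\Spc(\uR)$ is compact, so it is enough to show that
\begin{equation}\label{nonempty}
\supp Y\cap\VV(f_1)\cap\cdots\cap\VV(f_r)\not\subseteq\VV(s).
\end{equation}
Since $\fq$ is relevant, after replacing each $f_i$ by a power there are $t_i\notin\fq$ with the same twist as $f_i$. Replace $s$ by $s\prod_jt_j$, and $f_i$ by $sf_i\prod_{j\ne i}t_j$. We may thus assume that $s$ and all the $f_i$ have one twist $V$.

If \eqref{nonempty} fails, a power of $s$ acts as zero on $Y\otimes\bigotimes_iC(f_i)$. The objects, the classes and this equation are defined at some stage of the colimit. So we may assume that $\uR$ is finite over $k$; relevance will not be used again.

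Put $A=Y\otimes DY$. Invert the homogeneous elements of even degree in $\Gamma_V(H\uR)$ which lie outside $\fq$. We have $\Gamma_V(A)_\fq\ne0$, since a class which kills the unit of $A$ lies in $\rho(x)\subseteq\fq$. As $s$ is inverted, the sequence \eqref{les} for $f_1$ embeds $\Gamma_V(A)_\fq/f_1$ in a shift of $\Gamma_V(A\otimes C(f_1))_\fq$. The latter is then non-zero, by Lemma \ref{fg} and the graded Nakayama lemma. Repeating this gives $\Gamma_V(A\otimes\bigotimes_iC(f_i))_\fq\ne0$. But $s$ is both invertible and nilpotent on this module, a contradiction.
\end{proof}

A general Green functor is not of this form, since its restriction maps need not be integral. The classes $\theta_K(c)$ make up for this.

\begin{prop}\label{gu}
The statement (GU) holds for every commutative Green functor.
\end{prop}

\begin{proof}
The set of $y\in\overline{\{x\}}$ with $\rho(y)\subseteq\fq$ is non-empty and closed in the constructible topology. So it contains a point with no other specialization in it. We replace $x$ by such a point, say $(K,\fp)$, and prove that $\rho(x)=\fq$.

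Put $W=WK$, $B=\bR(K)$, $C=\uR(K)^W$ and $\uR'=\upi_0\beta_KB$. By \eqref{beta},
\[
\uR'(H)=\operatorname{Map}_W\big(\pi_0((G/H)^K),B\big).
\]
The map $\uR\to\uR'$ is an isomorphism on Brauer quotients at $K$. So $x$ is the image of $x'=(K,\fp)\in\Spc(\uR')$. Write $\uR(K)$ as a filtered union of finitely generated invariant subrings $A_i$, with images $B_i\subseteq B$. Then $\uR'$ is the colimit of the Green functors $\upi_0\beta_KB_i$, which are finite over the rings $A_i^W$. Hence (GU) holds for $\uR'$. Also, by Lemma \ref{fg}, $P(\uR')$ is integral over the subring generated by $C$ and the sets $\Theta_V$, and these sets come from $P(\uR)$.

Consider the graded domains
\[
S=P(\uR)/\rho(x)\ \subseteq\ S[C]\ \subseteq\ S'=P(\uR')/\rho(x'),
\]
and invert in all three the homogeneous elements of $P(\uR)$ outside $\fq$. The second extension is integral. For $c\in C$, the classes $c\,\theta_K$ and $\theta_K(c)$ have the same image under $\psi_K$, and so are equal in $S'$. Therefore
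\[
\theta_K\cdot S[C]\subseteq S,\qquad\theta_K\ne0\text{ in }S .
\]

If $\theta_K\notin\fq$, then $S=S[C]$, and some homogeneous prime $\fq'$ of $S'$ lies over $\fq$. If $\theta_K\in\fq$, then $\theta_K$ is not a unit in $S[C]$, for otherwise $\theta_K^{-1}=\theta_K\cdot\theta_K^{-2}$ would lie in $S$. It is then not a unit in $S'$, and lies in a homogeneous prime $\fq'$.

In both cases, the contraction of $\fq'$ to $P(\uR)$ is contained in $\fq$. So $\fq'$ gives a relevant prime of $P(\uR')$, which is $\rho(y')$ for some $y'\in\overline{\{x'\}}$. By the choice of $x$, the image of $y'$ is $x$. Thus $\fq'$ contracts to $\rho(x)$. This rules out the second case, and in the first case it gives $\rho(x)=\fq$.
\end{proof}

\begin{theorem}\label{proj}
We have $\Pi'=\Pi$, and $\rho:\Spc(\uR)\to\Proj P(\uR)$ is a homeomorphism.
\end{theorem}

\begin{proof}
Let $\fq$ be relevant. A homogeneous $s\notin\fq$ is not nilpotent, so $\VV(s)\ne\Spc(\uR)$. These $s$ are closed under products. By compactness of the constructible topology, some $x$ lies outside all these $\VV(s)$. Then $\rho(x)\subseteq\fq$, and (GU) shows that $\fq\in\rho(\Pi')$. By Lemma \ref{inj}, $\Pi'=\Pi$ and $\rho$ is bijective.

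Let $Y$ be compact and $y\notin\supp Y$. By (GU) and injectivity, no $x\in\supp Y$ has $\rho(x)\subseteq\rho(y)$. So $\supp Y$ is covered by the sets $\VV(s)$ with $s\notin\rho(y)$, and by compactness it lies in one of them. The primes which omit this $s$ form a neighbourhood of $\rho(y)$ disjoint from $\rho(\supp Y)$. So $\rho(\supp Y)$ is closed, and $\rho$ is a homeomorphism.
\end{proof}

\section{The localizing ideals of $H\uR$-modules}\label{secloc}

We now prove Theorem D, and describe the answer for the two main coefficients. For $x=(K,\fp)\in\Spc(\uR)$, choose $\fb$ and a pair $(E,\fr)$ over $\fp$, and define
\[
e_x=F_{E*}(g_\fr).
\]
This is non-zero, as $F_{E*}$ is conservative.

The localizing subcategory generated by $e_x$ depends only on $x$. Indeed, let $r^*:\cS_{E'}\to\cS_E$ be induced by an inclusion or a conjugation, with $\fr$ lying over $\fr'$. Then $r_*g_\fr$ is a non-zero object in the minimal subcategory of $\fr'$, and so generates it. Now apply $F_{E'*}$, and use Lemma \ref{quillen}(2).

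\begin{prop}\label{fields}
\begin{enumerate}
\item If $X\otimes e_x\ne0$, then $e_x$ lies in the localizing ideal generated by $X$.
\item If $x\ne y$, then $e_x\otimes e_y=0$.
\item If all the rings $\bR(K)$ are Noetherian, then the $e_x$ generate $\DD(\uR)$ as a localizing ideal.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $X\otimes e_x\simeq F_{E*}(F_E^*X\otimes g_\fr)$. If this is non-zero, then $g_\fr$ lies in the localizing subcategory generated by $F_E^*X\otimes g_\fr$, by (b). Apply $F_{E*}$.

(2) After interchanging $x$ and $y$ if necessary, there is a homogeneous $f\in\rho(x)\setminus\rho(y)$. Under the Thom isomorphism, $F_E^*f$ is multiplication by the image of $\psi_K(f)$. By the projection formula, $e_x[f^{-1}]=0$ and $e_y\simeq e_y[f^{-1}]$. So $e_x\otimes e_y\simeq e_x[f^{-1}]\otimes e_y=0$.

(3) Let $\LL$ be the ideal generated by the $e_x$. By (b), it contains each $F_{E*}\kappa$, and so by Lemma \ref{quillen}(1) each $\beta_KQ_\fb$. If $\beta_K\bR(K)\notin\LL$, then the Noetherian hypothesis gives an ideal $J$ as in Lemma \ref{residue}, a contradiction. Apply Theorem \ref{descent}.
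\end{proof}

\begin{theorem}\label{main}
Suppose that all the rings $\bR(K)$ are Noetherian. Then $\LL\mapsto\{x\mid e_x\in\LL\}$ is a bijection from the localizing ideals of $\DD(\uR)$ to the subsets of $\Proj P(\uR)$. The ideal generated by a module $X$ corresponds to $\{x\mid X\otimes e_x\ne0\}$.
\end{theorem}

\begin{proof}
We use Proposition \ref{fields}. By (3), a module $X$ lies in the ideal generated by the modules $X\otimes e_x$. It therefore lies in the ideal generated by those $e_x$ with $X\otimes e_x\ne0$. By (1), the latter is the ideal generated by $X$. So every localizing ideal is generated by the $e_x$ which it contains.

By (2) and (3), $e_y\otimes e_y\ne0$ for every $y$. Let $Z$ be a subset and $y\notin Z$. By (2), smashing with $e_y$ kills the ideal generated by $\{e_x\mid x\in Z\}$. So this ideal does not contain $e_y$, and corresponds to $Z$.
\end{proof}

\begin{exam}
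For $\uZ$, the transfer from $J$ to $K$ is multiplication by $\chi(K/J)$. The Brauer quotient at $K$ is therefore $\Z$ if $K$ is a torus, $\F_p$ if $K_0$ is a torus and $\pi_0K$ is a non-trivial $p$-group, and zero otherwise. So the localizing ideals of $H\uZ$-modules correspond to the subsets of
\[
\coprod_{(K)\text{ a torus}}\Spech\Hev(BWK;\Z)\ \sqcup\ \coprod_p\ \coprod_{\substack{(K)\ p\text{-toral}\\ \text{and disconnected}}}\Spech\Hev(BWK;\F_p).
\]
\end{exam}

\begin{exam}
For the Burnside ring, every Brauer quotient is $\Z$. So the localizing ideals of $H\uA$-modules correspond to the subsets of
\[
\coprod_{(K)}\Spech\Hev(BWK;\Z).
\]
For $G=C_p$, this set consists of two copies of $\Spec\Z$ and one further point over $p$. This agrees with the positive cone $A(C_p)[a_\lambda,u_\lambda]/(\alpha a_\lambda,(\alpha-p)u_\lambda)$, $\alpha=[C_p/e]$, computed for odd $p$ in \cite{BD24}. The two copies of $\Spec\Z$ are the loci $a_\lambda=0$ and $u_\lambda=0$, and at the remaining point both classes are invertible.
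\end{exam}

\begin{exam}\label{circle}
Let $G=S^1$, with standard character $\lambda$. Let $\epsilon_k\in A(C_k)\otimes\Q$ be the idempotent whose only non-zero mark is at $C_k$, and put $t_k=u_{\lambda^k}(\epsilon_k)/a_{\lambda^k}$. We invert the Euler classes in Theorem A and tensor with $\Q$.

For $V\neq0$, the group $A(\ker V)\otimes\Q$ is spanned by transfers of the $\epsilon_k$. The relations (2) allow us to replace the summands of $V$ in $u_V(\tr\epsilon_k)/a_V$ by $\lambda^k$, one at a time, up to a non-zero scalar. The relations (1) give $t_kt_l=0$ for $k\ne l$, and $\psi_{C_k}$ shows that $t_k$ is not nilpotent. Hence
\[
\pi_*\Phi^{S^1}H\uA\otimes\Q\cong\Q[t_1,t_2,\dots]/(t_kt_l\mid k\ne l).
\]
Thus each prime $\rho(C_k,0)$ is contained in $\rho(S^1,0)$, and a finite subset of $\rho(S^1,0)$ lies in all but finitely many of the $\rho(C_k,0)$. The point $(S^1,0)$ cannot be cut out among its generizations by finitely many equations. So $\Spc(\uA)$ is not weakly Noetherian in the sense of \cite{BHS23}. By Theorem \ref{main}, its subsets classify the localizing ideals nevertheless.
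\end{exam}

\end{document}
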